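\documentclass{PoS}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\def\d{{\rm d}}
\def\as{\alpha_s}
\def\T{\mathbf{T}}
\def\Dy{\Delta y}
\def\NNNLL{N$^3$LL}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}

\title{Resumming Glauber Exchange in the Top-Quark Forward--Backward Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Glauber resummation for top pairs}

\abstract{At small pair transverse momentum the top-quark forward--backward asymmetry is predicted with color-coherent parton showers or with analytic resummation. Both omit the rescattering of collinear spectators, which violates factorization. Here this effect is summed to all orders for $q\bar q\to t\bar t$ at \NNNLL{}, the first logarithmic accuracy at which it appears. The first part derives the rapidity evolution of the spectator color charges in the shock-wave formalism. The second part computes the two resulting corrections. One is diagonal in color and grows like the BFKL pomeron. It is obtained with full color through four loops, and in closed form at leading color beyond. The other is a color tripole proportional to the rapidity difference of the top quarks, and is obtained to all orders with full color. Finally both are combined into an explicit correction factor. Its \NNNLL{} terms cancel in the asymmetry at fixed kinematics through five loops, and the six-loop remainder is given.}

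\begin{document}

\section{Introduction}
Predictions for top-quark pairs of invariant mass $M$ and transverse momentum $p_T\ll M$ have become steadily more accurate. At leading power the forward--backward asymmetry in this Sudakov region comes from the hard process $q(1)\bar q(2)\to t(3)\bar t(4)$. Its azimuthally averaged cross section is usually written as
\begin{equation}
\frac{\d\sigma}{\d p_T^2\,\d\Phi}=\frac12\int_0^\infty\!\d b\,b\,J_0(bp_T)\,W(b)\,,\qquad
W=F_q\,F_{\bar q}\,\langle{\cal M}|\mathbf S|{\cal M}\rangle\,,
\label{eq:fact}
\end{equation}
where $\Phi$ is the Born phase space, $F_{q,\bar q}$ are the transverse-momentum-dependent distributions (TMDs) of the Drell--Yan process, $|{\cal M}\rangle$ is the hard amplitude and $\mathbf S=1+{\cal O}(\as)$ is the soft matrix. All factors, and $\as$, are evaluated at $\mu_b=2e^{-\gamma_E}/b$. With $L=\ln(M^2/\mu_b^2)$, the N$^k$LL terms of $\ln W$ are those of order $\as^{k-1}(\as L)^n$.

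Color coherence generates an asymmetry in this region~\cite{Skands}. The analysis reported in~\cite{Luisoni,Hoeche} described it by merging next-to-leading-order samples with a dipole shower. The asymmetry is now known at NNLO~\cite{Czakon}. Equation~(\ref{eq:fact}) has been worked out to NNLL~\cite{resum}, its soft matrix is known at two loops~\cite{soft}, and it underlies NNLO event generation~\cite{minnlo}.

These resummed predictions assume that radiation along a beam acts as a single color charge. Glauber exchange is known to spoil this assumption. It makes gauge links process dependent~\cite{BMP}, breaks TMD and strict collinear factorization~\cite{TMDviol,CFV}, and produces super-leading logarithms~\cite{FKS}. Its rapidity logarithms have been connected with high-energy evolution~\cite{RS,Barcaro}. Closest to the present work are~\cite{Becher1,Becher2}, which identify the Glauber contributions to gaps between jets and to $N$-jettiness. The all-order structure of the rapidity logarithms in the low-energy matrix elements is left open in~\cite{Becher1}. To our knowledge, the factorization-violating terms of the top-pair spectrum have not been resummed.

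In the following we show that they are absent through NNLL, and that at \NNNLL{} they amount to the replacement $\mathbf S\to\mathbf S+\mathbf G$ with
\begin{equation}
\boxed{\;\mathbf G=-\as^2\left[\frac{g(\tau)}{4}\,\mathbf P_8+\frac{2\zeta_3}{\pi}\,\tau\,\Dy\,f^{abc}\T_1^a\T_2^b\T_3^c\right],\qquad \tau=\frac{N\as L}{2\pi}\;}
\label{eq:main}
\end{equation}
Here $N$ is the number of colors, the $\T_i$ are color generators with $\sum_i\T_i=0$, and $\mathbf P_8$ projects on the octet state of the pair. The rapidity difference $\Dy=y_3-y_4$ is measured along the incoming quark and is of order one. The function $g$ is
\begin{equation}
g(\tau)=2\zeta_3\tau+\frac8\pi\sum_{n\in2\mathbb Z}\int_{-\infty}^{\infty}\!\d\nu\;C_{n\nu}\,\re B(a_{n\nu})\,\frac{e^{\tau\chi_{n\nu}}-1}{\chi_{n\nu}}
=4\zeta_3\tau+{\cal O}(\tau^3)\,,
\label{eq:g}
\end{equation}
where $a_{n\nu}=\frac{1+|n|}{2}+i\nu$, $\chi_{n\nu}=2\psi(1)-2\re\psi(a_{n\nu})$ is the BFKL eigenvalue, and
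\begin{equation}
C_{n\nu}=\frac{\nu^2+\frac{n^2}{4}}{\big[\nu^2+\frac{(n-1)^2}{4}\big]\big[\nu^2+\frac{(n+1)^2}{4}\big]}\,,\qquad
B(a)=\sum_{k\ge0}\frac{(-1)^k}{(k+a)^2}\,.
\end{equation}
The tripole in~(\ref{eq:main}) is exact in $N$ to all orders in $\tau$. Equation~(\ref{eq:g}) is exact in $N$ through $\tau^2$. From $\tau^3$ on it has corrections of relative order $1/N^2$, which we do not compute.

\section{Spectators and Glauber exchange}
\label{sec:setup}
In impact-parameter space the hard vertex sits at a transverse position $x$ in the amplitude and at $x'$ in its conjugate, with $|x-x'|=b$. We work in the frame $y_3=-y_4$ and choose a central rapidity window $|\eta|<\eta_0$ with $1\ll\eta_0\ll L$. Partons outside the window that do not enter the hard vertex are called spectators. Those of beam~1 have positions $z_i$ and color generators $R_i$, and those of beam~2 carry primes. We define
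\begin{equation}
\rho^c[f]=\sum_iR_i^c\,f(z_i)\,,\qquad Q^c=\rho^c[1]\,,\qquad u(z)=\ln\frac{(z-x)^2}{(z-x')^2}\,.
\end{equation}

The calculation is done at leading power in $1/(Mb)$ and $b\Lambda_{\rm QCD}$. It rests on three standard inputs, which are used here and not proved again.
\begin{enumerate}
\item \emph{Shock waves}~\cite{Balitsky}. Spectators have the same transverse positions in the amplitude and in its conjugate. Their interactions within one beam after the collision cancel by unitarity. A particle of color $T$ that crosses them at position $w$, at a large rapidity distance, is multiplied by a Wilson line $V(w)$. At lowest order in the field,
\begin{equation}
V(w)=\exp\big(i\as\,T^c\rho^c[\ln(w-z)^2]\big)\,.
\label{eq:V}
\end{equation}
\item \emph{Eikonal emission}~\cite{Mueller,KL}. The leading rapidity logarithms of the spectator wave function arise from successive soft emissions. A charge $T^a$ at $z$ emits a gluon at $w$ with amplitude $(\sqrt{\as}/\pi)\,T^ah_z$ per unit rapidity and area, where $h_z=(w-z)/(w-z)^2$.
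\item \emph{Color-singlet processes}~\cite{Collins}. Drell--Yan production factorizes. By parity and time reversal, its unpolarized TMDs equal those of semi-inclusive deep inelastic scattering (SIDIS).
\end{enumerate}

Let $|\Psi(x)\rangle$ be the spectator state that accompanies an active quark at $x$. We write $\langle O\rangle$ for $\langle\Psi(x')|O|\Psi(x)\rangle$, normalized to $\langle1\rangle=1$. The color indices of the active quark stay open and are contracted with the hard amplitude. Since the hadron is a singlet, $Q^2=C_F$ and $\langle Q^c\rangle=\T_1^c$. More generally, $\langle\rho^c[f]\rangle$ is a multiple of $\T_1^c$.

At the rapidity of the active quark all spectators are at distances much larger than $b$, up to non-logarithmic corrections of order $\as$. They therefore act as one spectator at $z=\infty$, where $u=0$. The evolution down to the window spans a rapidity $Y=L/2+{\cal O}(\eta_0)$, so that $\tau=N\as Y/\pi$ at our accuracy.

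Equation~(\ref{eq:fact}) results when the shock waves are ignored, apart from their effect already contained in the Drell--Yan TMDs. Each Glauber exchange~(\ref{eq:V}) and each gluon in the window costs a factor $\as$ without a logarithm, whereas the wave functions supply the powers of $\tau$. Through order $\as^2\tau^n$ this leaves the contributions listed in Table~\ref{tab:terms}.

\begin{table}
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
\textbf{Contribution} & \textbf{Term in $\mathbf G$} & \textbf{Section}\\
\hline\hline
Glauber exchanges with one beam & $-\as^2\,g(\tau)\,\mathbf P_8/8$ per beam & \ref{sec:octet}\\
Glauber exchanges involving both beams & $0$ & \ref{sec:octet}\\
One Glauber exchange, one central gluon & $-\as^2\zeta_3\tau\Dy\,f^{abc}\T_1^a\T_2^b\T_3^c/\pi$ per beam & \ref{sec:tripole}\\
\hline
\end{tabular}
\end{center}
\caption{Spectator contributions through \NNNLL{}.}
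\label{tab:terms}
\end{table}

\section{Rapidity evolution of the spectator charges}
\label{sec:evol}
The color of the active quark is $-Q$. The emission current is therefore $J_x^a=A^a-h_xQ^a$, with $A^a=\sum_iR_i^ah_{z_i}$. Adding real and virtual emission, an operator on the spectators evolves as
\begin{equation}
\frac{\d O}{\d\tau}=\frac{1}{\pi N}\int\!\d^2w\Big[J_{x'}^a\,O_w^{ab}\,J_x^b-\tfrac12\,O\,J_x^aJ_x^a-\tfrac12\,J_{x'}^aJ_{x'}^a\,O\Big]\,.
\label{eq:evol}
\end{equation}
Transverse indices of the currents are contracted, and $O_w^{ab}$ is the operator $O$ on the state with an extra gluon at $w$. For every $O$ below, the bracket contains the term $-\frac12C_F(h_x-h_{x'})^2O$. This is the ordinary Collins--Soper evolution. It cancels in normalized averages and will be omitted.

We start with $O=\rho^c[f]$, for which $O_w^{ab}=O\,\delta^{ab}-if^{cab}f(w)$. For any operator $X^c$ in the adjoint representation, $[Q^2,X^c]$ vanishes between states with $Q^2=C_F$. Between such states this gives
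\begin{equation}
-if^{cab}X^aQ^b=-if^{cab}Q^aX^b=\tfrac N2X^c\,,\qquad Q^aX^cQ^a=\big(C_F-\tfrac N2\big)X^c\,.
\end{equation}
With these identities, the terms of~(\ref{eq:evol}) containing two, one and no factors of $A$ become $\frac N2\sum_iR_i^c[f(w)-f(z_i)]$ multiplied by $h_{z_i}^2$, $-h_{z_i}\cdot(h_x+h_{x'})$ and $h_x\cdot h_{x'}$, respectively. The evolution thus closes on $f$ for any $N$:
\begin{equation}
\partial_\tau f(z)=\int\!\frac{\d^2w}{2\pi}\,K(z,w)\,[f(w)-f(z)]\,,\qquad K(z,w)=(h_z-h_x)\cdot(h_z-h_{x'})\,.
\label{eq:one}
\end{equation}
This is the adjoint BFKL kernel known from Regge cuts~\cite{adjoint}. As in those works, it simplifies in the complex coordinate $\xi_w=(w-x)/(w-x')$, for which $u=\ln|\xi|^2$ and
\begin{equation}
K(z,w)\,\d^2w=\re\Big(\frac{\xi_z}{\xi_w}\Big)\frac{\d^2\xi_w}{|\xi_w-\xi_z|^2}\,.
\label{eq:K}
\end{equation}
If $f$ depends only on $u$, the angular integration leaves
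\begin{equation}
\partial_\tau f(u)=\frac12\int_{-\infty}^{\infty}\!\d u'\,\frac{f(u')-f(u)}{e^{|u'-u|}-1}\,.
\label{eq:radial}
\end{equation}
The right-hand side is $0$ for $f=1$ and $f=u$, and $2\zeta_3$ for $f=u^2$. To all orders in $\tau$ we therefore have
\begin{equation}
\langle\rho^c[u]\rangle=0\,,\qquad\langle\rho^c[u^2]\rangle=2\zeta_3\tau\,\T_1^c\,.
\label{eq:moments}
\end{equation}

We also need one quadratic operator. It defines the function $g$ through
\begin{equation}
\langle\rho^c[u]\,\rho^c[u]\rangle=C_F\,g(\tau)\,.
\label{eq:gdef}
\end{equation}
With $D[{\cal N}]=-\sum_{k<l}R_k\!\cdot\!R_l\,{\cal N}(z_k,z_l)$, it decomposes as
\begin{equation}
\rho^c[u]\rho^c[u]=Q^c\rho^c[u^2]+D[{\cal N}_0]\,,\qquad {\cal N}_0(z,w)=[u(z)-u(w)]^2\,.
\end{equation}
The first term evolves by~(\ref{eq:one}). For the second, the part of the bracket in~(\ref{eq:evol}) in which $D$ does not act on the new gluon is
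\begin{equation}
-\tfrac12\,[A^a,[A^a,D]]-(h_x-h_{x'})\cdot[A^aQ^a,D]\,.
\end{equation}
The double commutator multiplies ${\cal N}(z_k,z_l)$ by $-\frac N2(h_{z_k}-h_{z_l})^2$. The other commutator is a sum of tripoles $f^{abc}R_i^aR_k^bR_l^c$ on three distinct spectators. The part in which $D$ acts on the new gluon is
\begin{align}
&-\sum_{i,k,l}(h_{z_i}-h_{x'})\cdot(h_{z_l}-h_x)\;{\cal N}(z_k,w)\;if^{acb}R_i^aR_k^cR_l^b\nonumber\\
&\qquad=\frac N2\sum_{k,l}R_k\!\cdot\!R_l\;{\cal N}(z_k,w)\big[K(z_k,w)-(h_{z_k}-h_{z_l})^2\big]+\text{tripoles}\,,
\end{align}
where we used $if^{abc}R_i^aR_i^b=-\frac N2R_i^c$ whenever two labels coincide.

The tripoles are generated in one step of the evolution and vanish on states with fewer than three spectators. The initial state has one spectator, so they first contribute at order $\tau^3$. They only produce interference between different color orderings, which is suppressed by $1/N^2$, as in the dipole model~\cite{Mueller}. Without them the operator keeps the form $Q^c\rho^c[f_\tau]+D[{\cal N}_\tau]$, with
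\begin{align}
\partial_\tau{\cal N}(z,w)&=\int\!\frac{\d^2v}{2\pi}\,\frac{(z-w)^2}{(z-v)^2(v-w)^2}\big[{\cal N}(z,v)+{\cal N}(v,w)-{\cal N}(z,w)\big]\,,\label{eq:bfkl}\\
\partial_\tau f(z)&=\int\!\frac{\d^2w}{2\pi}\,K(z,w)\big[f(w)-f(z)+{\cal N}(z,w)\big]\,.\label{eq:source}
\end{align}
Equation~(\ref{eq:bfkl}) is the BFKL equation. It is M\"obius invariant, so ${\cal N}_\tau$ depends only on $\xi_z/\xi_w$, like ${\cal N}_0$. By~(\ref{eq:K}), the source term in~(\ref{eq:source}) is then independent of $z$. Hence $f_\tau=u^2+g(\tau)$, where $g(0)=0$ and
\begin{equation}
g'(\tau)=2\zeta_3+s(\tau)\,,\qquad s(\tau)=\int\!\frac{\d^2w}{2\pi}\,K(z,w)\,{\cal N}_\tau(z,w)\,.
\label{eq:s}
\end{equation}

\section{Rescattering of the top pair}
\label{sec:octet}
Without a central gluon, both top quarks cross a shock wave at the same point. Only their total color $\T_{34}=\T_3+\T_4$ matters. A singlet pair does not scatter, and singlet and octet do not mix, so the correction is proportional to $\mathbf P_8$.

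Consider first the spectators of beam~1 alone. Their scattering on the spectators of beam~2 cancels between the amplitude and its conjugate. Let ${\cal V}=V^\dagger(x')V(x)$ in the fundamental representation. For an octet pair, the unit matrix between the quark fields of the Drell--Yan TMD is replaced by
\begin{equation}
\frac{{\cal V}\,t^a\,{\cal V}^\dagger\,t^a}{C_F}=\frac{N\,{\cal V}\,\Tr{\cal V}^\dagger-1}{N^2-1}\,,
\end{equation}
as in the gauge-link construction of~\cite{BMP}. Inserting ${\cal V}$ alone gives the SIDIS distribution, so $\langle{\cal V}\rangle=1$ by the third input of Section~\ref{sec:setup}. Using $\Tr{\cal V}^\dagger/N-1=-\as^2\rho^c[u]\rho^c[u]/(4N)+\dots$, the relative correction is
\begin{equation}
\frac{N^2}{N^2-1}\Big\langle{\cal V}\Big(\frac{\Tr{\cal V}^\dagger}{N}-1\Big)\Big\rangle=-\frac{\as^2}{8}\,g(\tau)+{\cal O}(\as^3\tau^n)\,.
\label{eq:diag}
\end{equation}
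The left-hand side is exact in the field and starts at second order in it. Corrections to~(\ref{eq:V}) and to the wave function, including its phases, are therefore beyond \NNNLL{}. Beam~2 gives the same result.

Next consider terms involving both beams. Let $\theta_1$ and $\theta_2$ be the phases~(\ref{eq:V}) between the pair and the spectators of each beam, and $\theta_{12}$ the phase between the two sets of spectators. The last one is the same in the amplitude and its conjugate. At second order, in any ordering, the mixed terms are therefore the product $[\theta_1(x)-\theta_1(x')][\theta_2(x)-\theta_2(x')]$ and commutators of two different phases. The product vanishes by~(\ref{eq:moments}). Each commutator has the color structure $f^{abc}R_i^aR_k'^b\T_{34}^c$, whose average is a multiple of
\begin{equation}
f^{abc}\T_1^a\T_2^b\T_{34}^c=-f^{abc}\T_1^a\T_2^b(\T_1+\T_2)^c=0\,.
\label{eq:zero}
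\end{equation}
The Coulomb phases among the hard partons depend only on $\T_{34}^2$ and commute with all three phases. Their products with a single Glauber exchange vanish by~(\ref{eq:moments}). This establishes the first term of~(\ref{eq:main}).

It remains to evaluate~(\ref{eq:s}). From~(\ref{eq:radial}) we have $s(0)=2\zeta_3$. Inserting ${\cal N}_0$ in~(\ref{eq:bfkl}) gives
\begin{equation}
s'(0)=\frac{1}{2\pi^2}\,\re\int\!\frac{\d^2\xi_v}{|\xi_z-\xi_v|^2}\,\frac{\xi_z}{\xi_v}\,(u_v-u_z)\int\!\frac{\d^2\xi_w}{|\xi_v-\xi_w|^2}\,\frac{\xi_v}{\xi_w}\,(u_v-u_w)=0\,.
\end{equation}
The imaginary part of the inner integral vanishes by reflection, and its real part vanishes by~(\ref{eq:radial}). Thus $g=4\zeta_3\tau+{\cal O}(\tau^3)$ for any $N$.

For the all-order result we use Lipatov's solution of~(\ref{eq:bfkl}) with two-gluon exchange as initial condition~\cite{Lipatov},
\begin{equation}
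{\cal N}_\tau(z,w)=\frac{4}{\pi^2}\sum_{n\in2\mathbb Z}\int\!\d\nu\;C_{n\nu}\,e^{\tau\chi_{n\nu}}\int\!\d^2w_0\;E_{n\nu}(\sigma_{zw})\,E_{n\nu}^*(\sigma_{xx'})\,,
\label{eq:lipatov}
\end{equation}
where $E_{n\nu}(\sigma)=|\sigma|^{1+2i\nu}(\sigma/|\sigma|)^n$ and $\sigma_{zw}=(z-w)/[(z-w_0)(w-w_0)]$. Let $I_{n\nu}$ be the $w_0$ integral, further integrated over $w$ with weight $K(z,w)$.

We write $E_{n\nu}(\sigma_{zw})E^*_{n\nu}(\sigma_{xx'})=|\sigma_{xx'}|^2E_{n\nu}(\sigma_{zw}/\sigma_{xx'})$. The integral is invariant under a common complex rescaling of all $\xi$, and $|\sigma_{xx'}|^2\d^2w_0=\d^2\xi_0/|\xi_0|^2$ is the invariant measure of this group. We may therefore fix $w_0=\infty$ and integrate over $z$ with that measure instead. Setting $x-x'=1$ and $r=w-z$,
\begin{equation}
I_{n\nu}=\int\!\frac{\d^2r}{|r|^2}\,E_{n\nu}(r)\,\re\int\!\frac{\d^2w}{(w-x)(w-r-x')(\bar w-\bar x')(\bar w-\bar r-\bar x)}\,.
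\end{equation}
The inner integral follows from partial fractions and $\int\d^2w/[(w-p)(\bar w-\bar q)]=-\pi\ln|p-q|^2+\text{const}$. Its real part is $-2\pi(1-|r|^2)\ln|r|^2/|1-r^2|^2$. For $|r|<1$ the Poisson kernel gives
\begin{equation}
\frac{1-|r|^2}{|1-r^2|^2}=\frac{1}{1+|r|^2}\sum_{n\in2\mathbb Z}|r|^{|n|}e^{in\arg r}\,.
\end{equation}
The region $|r|>1$ contributes the complex conjugate of the region $|r|<1$, as seen from $r\to1/\bar r$. Hence
\begin{equation}
I_{n\nu}=-4\pi^2\re\int_0^1\!\d t\;\frac{t^{a_{n\nu}-1}\ln t}{1+t}=4\pi^2\re B(a_{n\nu})\,.
\end{equation}
It follows that $s(\tau)=\frac8\pi\sum_n\int\d\nu\,C_{n\nu}\re B(a_{n\nu})\,e^{\tau\chi_{n\nu}}$. Integration over $\tau$ yields~(\ref{eq:g}).

The normalization can be checked at $\tau=0$ by closing the $\nu$ contour in the lower half-plane. In $\sum_n\int\d\nu\,C_{n\nu}B(a_{n\nu})$, the term $n=0$ gives $\pi[B(1)+\frac12B'(1)]$, with $B'(1)=-\frac32\zeta_3$. Since $B(l)+B(l+1)=1/l^2$, the remaining terms give
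\begin{equation}
\pi\sum_{l\ge1}\Big(\frac1l+\frac1{l+1}\Big)B(l+1)=\pi\,[\zeta_3-B(1)]\,.
\end{equation}
The total is $\pi\zeta_3/4$, which reproduces $s(0)=2\zeta_3$.

At large $\tau$ the region $n=0$, $\nu\to0$ dominates. There $\chi_{0\nu}\simeq4\ln2-14\zeta_3\nu^2$ and $C_{0\nu}\simeq16\nu^2$, so that
\begin{equation}
g(\tau)\simeq\frac{16\,B(\frac12)}{\sqrt\pi\,\ln2}\,\frac{e^{4\tau\ln2}}{(14\zeta_3\tau)^{3/2}}\,.
\end{equation}
As long as $\as^2g\ll1$, the violation of factorization grows with the pomeron power of $Mb$. It is not linear in $L$ at fixed $b$, and so cannot be absorbed into a process-dependent Collins--Soper kernel.

The first term of~(\ref{eq:diag}) is of order $\as^3L$. It is compatible with the cancellation of factorization violation in color-summed, squared two-loop splitting amplitudes~\cite{Buccioni}. At fixed momentum fraction of the spectator this term is independent of $b$. It is therefore supported at zero transverse momentum and is not seen in a resolved splitting.

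\section{Glauber exchange in association with a soft gluon}
\label{sec:tripole}
A central gluon can resolve the top from the antitop. Here we need only the first order in the field of beam~1, so that field can be replaced by its average, $\as\langle\rho^c[\ln(w-z)^2]\rangle=\T_1^c\,\phi(w)$. The function $\phi$ is real, and $\phi(x)=\phi(x')$ by~(\ref{eq:moments}). A constant in $\phi$ couples to the total color of hadron~2, which is zero. We can thus set $\phi(x)=\phi(x')=0$. The hard partons then acquire no phase, whether the shock wave is placed just before or just after the hard vertex.

We use the gauge $n_1\!\cdot\!A=0$, with $n_1$ the direction of beam~1, in which the incoming quark does not radiate. Gluons are labeled by their position $w$ and by $\eta=-\ln(n_1\!\cdot\!k)+\text{const}$. Their clouds before and after the collision are created by
\begin{equation}
\Omega=\exp\Big[\frac{\sqrt{\as}}{\pi}\int\!\d\eta\,\d^2w\,\big({\cal J}^a\cdot a^{a\dagger}-\text{h.c.}\big)\Big]\,,
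\end{equation}
with currents
\begin{equation}
{\cal J}_{\rm in}=\sum_kR_k'\,h_{z_k'}-\T_2\,h_x\,,\qquad
{\cal J}_{\rm out}=\sum_kR_k'\,h_{z_k'}+\sum_{j=3,4}\T_j\,h_x^{(j)}\,.
\end{equation}
For a heavy quark of four-velocity $v_j$, the field $h^{(j)}_x$ is the Fourier transform of
\begin{equation}
\frac{k_\perp-\omega v_{j\perp}}{(k_\perp-\omega v_{j\perp})^2+\omega^2}\,,\qquad\omega=\frac{n_1\cdot k}{n_1\cdot v_j}\,,
\end{equation}
normalized to equal $h_x$ at $\omega=0$. It depends on the heavy quark only through $\eta-y_j$ and $v_{j\perp}$. It tends to $h_x$ for $\eta\gg y_j$ and to zero for $\eta\ll y_j$.

The amplitude is $\Omega_{\rm out}^\dagger(x)\,e^{i\Theta}\,\Omega_{\rm in}(x)|0\rangle|{\cal M}\rangle$, where
\begin{equation}
\Theta=\T_1^c\Big[\sum_k\phi(z_k')\,R_k'^c-if^{cab}\!\int\!\d\eta\,\d^2w\;\phi(w)\,a^{a\dagger}\!\cdot a^b\Big]\,.
\end{equation}
The term of the cross section linear in $\Theta$ is $i\langle0|\Omega_{\rm in}^\dagger(x')\,[U,\Theta]\,\Omega_{\rm in}(x)|0\rangle$, with $U=\Omega_{\rm out}(x')\Omega_{\rm out}^\dagger(x)$. In terms of $H_j=h_x^{(j)}-h_{x'}^{(j)}$, the relevant part of $U$ is
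\begin{equation}
U=1+\sum_j\int\!\d\eta\,\d^2w\Big[\frac{\sqrt{\as}}{\pi}\,\T_j^a\big(H_j^*\cdot a^a-H_j\cdot a^{a\dagger}\big)+\frac{i\as}{\pi^2}\sum_kR_k'\!\cdot\!\T_j\;h_{z_k'}\!\cdot\im H_j\Big]+\dots
\end{equation}
The omitted terms of order $\as$ contain no $R_k'$, so their commutator with $\Theta$ has zero vacuum expectation value. Evaluating the commutator gives
\begin{align}
\frac{\as}{\pi^2}\sum_jf^{abc}\,\T_1^a\T_j^c\int\!\d\eta\,\d^2w\,\Big\{&\T_2^b\,\phi(w)\,\big(h_x\cdot H_j^*-h_{x'}\cdot H_j\big)\nonumber\\
&+i\sum_kR_k'^b\,\big[2\phi(w)-\phi(z_k')\big]\,h_{z_k'}\!\cdot\im H_j\Big\}\,.
\label{eq:central}
\end{align}

Averaging over beam~2 turns $R_k'^b$ into a multiple of $\T_2^b$. After the azimuthal average, (\ref{eq:central}) therefore takes the form
\begin{equation}
\sum_{j=3,4}f^{abc}\T_1^a\T_2^b\T_j^c\int_{-\eta_0}^{\eta_0}\!\d\eta\;c(\eta-y_j)\,.
\label{eq:plateau}
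\end{equation}
The function $c$ is the same for both quarks because $v_{4\perp}=-v_{3\perp}$. It vanishes for $\eta\ll y_j$. For $\eta\gg y_j$ the field $H_j\to h_x-h_{x'}$ is real. The spectators of beam~2 then drop out, and $c$ tends to
\begin{equation}
c_\infty=\frac{\as}{\pi^2}\int\!\d^2w\;\phi(w)\,(h_x-h_{x'})^2\,.
\end{equation}
Away from $x$ and $x'$ one has $(h_x-h_{x'})^2=\frac14(\nabla u)^2=\frac18\nabla^2u^2$. We integrate by parts twice. There are no boundary terms, since $\phi$ vanishes at $x$ and $x'$ and $u$ vanishes at infinity, in each case like a power up to logarithms. With $\nabla^2\ln(w-z)^2=4\pi\delta^2(w-z)$ and~(\ref{eq:moments}),
\begin{equation}
c_\infty\,\T_1^c=\frac{\as^2}{2\pi}\,\langle\rho^c[u^2]\rangle=\frac{\as^2\zeta_3\tau}{\pi}\,\T_1^c\,.
\end{equation}

The integral in~(\ref{eq:plateau}) equals $c_\infty(\eta_0-y_j)$ plus a constant independent of $j$. By~(\ref{eq:zero}), both this constant and the artificial cutoff $\eta_0$ cancel in the sum over $j$. What remains is $-c_\infty\Dy\,f^{abc}\T_1^a\T_2^b\T_3^c$. The field of beam~2 contributes the same amount, because the exchange $1\leftrightarrow2$ also reverses $\Dy$. This completes the derivation of~(\ref{eq:main}).

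The mechanism in this section, a Glauber gluon linking a collinear emission to a soft one, is the one found at three loops for gaps between jets in~\cite{Becher1}. For the transverse momentum, Eq.~(\ref{eq:moments}) shows that further collinear emissions leave the one-emission coefficient unchanged.

\section{The forward--backward asymmetry beyond color coherence}
\label{sec:afb}
Since $\mathbf G$ is already of \NNNLL{} order, its expectation value requires only the Born amplitude evolved with the one-loop anomalous dimension~\cite{Ferroglia}. Up to a multiple of the identity, the latter is $(\as/\pi)\,\hat\Gamma$ with
\begin{equation}
\hat\Gamma=\Dy\,(\T_1-\T_2)\cdot\T_3+\frac N2\,\mathbf P_8\Big[\ln\frac{m_T^2}{m_t^2}-\frac{\operatorname{artanh}v}{v}+i\pi\Big(1+\frac1v\Big)\Big]\,.
\end{equation}
Here $m_T=M/[2\cosh(\Dy/2)]$, and $v=2\beta/(1+\beta^2)$ with $\beta^2=1-4m_t^2/M^2$ is the relative velocity of the top quarks.

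We use an orthonormal singlet--octet basis with $\langle1|\T_2\cdot\T_3|8\rangle=\sqrt{N^2-1}/(2N)$. Then
\begin{equation}
\hat\Gamma=\begin{pmatrix}0&-d\\-d&\gamma\end{pmatrix},\qquad
\Dy\,f^{abc}\T_1^a\T_2^b\T_3^c=i\Dy\,[\T_1\!\cdot\!\T_2,\T_2\!\cdot\!\T_3]=\frac{Nd}{4}\begin{pmatrix}0&-i\\ i&0\end{pmatrix},
\end{equation}
where
\begin{equation}
d=\frac{\sqrt{N^2-1}}{N}\,\Dy\,,\qquad
\gamma=-\frac{N^2-4}{2N}\,\Dy+\frac N2\Big[\ln\frac{m_T^2}{m_t^2}-\frac{\operatorname{artanh}v}{v}+i\pi\Big(1+\frac1v\Big)\Big]\,.
\end{equation}

The Born amplitude is a pure octet. Hence $|{\cal M}\rangle\propto e^{-\lambda\hat\Gamma}|8\rangle$, with $\lambda=\int_{\mu_b}^M(\d\mu/\mu)\,\as(\mu)/\pi$. The ratio $\kappa$ of its singlet and octet components obeys $\d\kappa/\d\lambda=d+\gamma\kappa-d\kappa^2$ with $\kappa(0)=0$. Writing $\Lambda^2=\gamma^2+4d^2$, the solution is
\begin{equation}
\kappa=\frac{2d}{\Lambda\coth(\Lambda\lambda/2)-\gamma}=d\,\Big[\lambda+\frac{\gamma}{2}\lambda^2+\frac{\gamma^2-2d^2}{6}\lambda^3+\dots\Big]\,.
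\label{eq:kappa}
\end{equation}
Inserting~(\ref{eq:main}) in~(\ref{eq:fact}), the whole correction becomes a scalar factor multiplying the standard integrand:
\begin{equation}
W\to W\,(1+\delta)\,,\qquad
\delta=-\frac{\as^2}{1+|\kappa|^2}\left[\frac{g(\tau)}{4}-\frac{N\zeta_3}{\pi}\,\tau\,d\,\im\kappa\right]\,.
\label{eq:delta}
\end{equation}

Let $W_\pm$ and $\delta_\pm$ refer to rapidity differences $\pm|\Dy|$ at the same $M$ and pair rapidity. The Bessel transforms of $W_\pm(1+\delta_\pm)$ are the forward and backward spectra entering $A_{\rm FB}(p_T)$. The impact-parameter asymmetry $A=(W_+-W_-)/(W_++W_-)$ shifts by $\delta A=\frac12(1-A^2)(\delta_+-\delta_-)$.

The factor $\delta$ is even in $d$, so it depends on the sign of $\Dy$ only through $\re\gamma$. From~(\ref{eq:kappa}),
\begin{equation}
|\kappa|^2=d^2\big(\lambda^2+\lambda^3\re\gamma+\dots\big)\,,\qquad
d\,\im\kappa=d^2\,\im\gamma\,\Big(\frac{\lambda^2}{2}+\frac{\lambda^3}{3}\re\gamma+\dots\Big)\,.
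\end{equation}
The terms of order $\as^3L$, $\as^4L^2$ and $\as^5L^3$ thus cancel in $A$. At lowest order $\tau=N\lambda=N\as L/(2\pi)$, and the first surviving term is
\begin{equation}
\delta A=-\zeta_3\,\frac{(N^2-1)(N^2-4)}{2N^2}\Big[1+\frac{N^2}{6}\Big(1+\frac1v\Big)\Big]\,|\Dy|^3\,\as^2\Big(\frac{\as L}{2\pi}\Big)^4+{\cal O}(\as^7L^5)\,.
\label{eq:dA}
\end{equation}
This coefficient is exact in $N$. For $N=3$ the prefactor of $|\Dy|^3$ is $-\frac{10}{9}\zeta_3\,(5+3/v)$. The first term in the square bracket comes from the rescattering of the pair and the second from the tripole. Both reduce the asymmetry generated by color coherence.

Equation~(\ref{eq:dA}) concerns the \NNNLL{} tower of the $q\bar q$ channel at fixed kinematics. We have not computed N$^4$LL terms such as $\as^4L$, nor the correction to gluon fusion, which enters the denominator of the measured asymmetry. A complete \NNNLL{} prediction also needs the factorizing ingredients at that order, in particular the three-loop anomalous dimension of the hard amplitude. The factor~(\ref{eq:delta}) is independent of them and has to be included in addition.

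\end{document}
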